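\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\gp}{\mathfrak p}
\newcommand{\g}{\gamma}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Steepest descent curves: a short proof]
{A short proof of the length bound for steepest descent curves
on surfaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cS$ be the unit sphere, the Euclidean plane or the hyperbolic plane, and
let $\g$ be a $\cG$-curve in $\cS$, for instance a steepest descent curve of a
quasi-convex function run backwards. On the sphere, suppose that $\g$ has
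diameter less than $\frac\pi2$. A theorem of Giannotti and Spiro says that the
length of $\g$ does not exceed the perimeter of its convex hull. We give a short
proof, common to the three geometries, by writing Cauchy's perimeter formula in a
projective chart centred at the moving point of the curve. The necessary
condition for equality comes with it. We also give a short construction of curves
attaining the bound, which covers the hyperbolic plane as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be the unit sphere $S^2$, the Euclidean plane $E^2$ or the hyperbolic
plane $H^2$, and let $K=1,0,-1$ be its curvature. An absolutely continuous curve
$\g:[a,b]\to\cS$, $s\mapsto\g_s$, is a \emph{$\cG$-curve} when it has this
property:
\begin{quote}
\emph{whenever the velocity $\dot\g_s$ exists and does not vanish, the arc
$\g|_{[a,s]}$ stays in one of the two closed half-planes determined by the line
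normal to $\g$ at $\g_s$.}
\end{quote}
The motivating examples are the steepest descent curves of $C^1$ quasi-convex
functions, run backwards: the part already travelled lies in a convex sublevel
set, and the normal line supports that set. Manselli and Pucci \cite{MP} found
the sharp bound for the length of $\cG$-curves in $E^2$ (see also \cite{IKL}), and
Giannotti and Spiro \cite{GS} extended it to $S^2$ and $H^2$.

\begin{theo}[{\cite[Theorem 1.1]{GS}}]\label{first}
Let $\g$ be a $\cG$-curve in $\cS$, of diameter less than $\frac\pi2$ if
$\cS=S^2$. Its length $\ell(\g)$ and the perimeter $\gp(\wh\g)$ of its convex hull
satisfy $\ell(\g)\le\gp(\wh\g)$.
\end{theo}

The purpose of this note is to give a simpler proof. As in \cite{MP,GS}, we show
that the perimeter $\gp(s)$ of the convex hull of $\g|_{[a,s]}$ grows at least as
fast as the arc length. In \cite{GS} this is done by following the two support
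lines through a point that approaches the hull. That requires a first variation
formula with moving base points, obtained by spherical and hyperbolic
trigonometry, and a case analysis of the limits of these points along
subsequences.

We use instead the projective chart centred at $\g_s$. There the arc
$\g|_{[a,s]}$ lies in a quadrant, so its support function vanishes on the opposite
quadrant. Integrating over that quadrant alone gives
\[
\gp'(s)\ \ge\ v_1+v_2\ \ge\ \sqrt{v_1^2+v_2^2},
\]
where $v_1,v_2\ge0$ are the components of $\dot\g_s$. No support line has to be
followed, no triangle has to be solved, and the curvature drops out.

The ingredients have a history. The use of the mean width in Euclidean space is
due to \cite{MP}, and its variation is estimated by an integral over a normal cone
in \cite[\S3]{LMV}. Monotonicity of distances and the resulting right angle bound
appear in \cite{MP,GS,LMV}, and a perpendicular bisector is used for a similar
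purpose in \cite[\S3]{DDDL}. Cauchy's formula in constant curvature is due to
Santal\'o (see \cite[(1.9)]{ABF}); we include a proof. What we add is the moving
chart, which makes the curved cases as easy as the flat one. Length bounds in more
general spaces are known \cite{DDDR,Oh}, but they do not give the sharp constant.

Secondly, we show that the bound is attained. A curve has the \emph{maximal length
property} if $\ell(\g|_{[a,s]})=\gp(s)$ for every $s$.

\begin{theo}\label{second}
In each of $S^2$, $E^2$, $H^2$, and for every sufficiently small $L>0$, there is a
$\cG$-curve of length $L$ with the maximal length property. It can be chosen to be
a self-involute.
\end{theo}

This is proved in \cite{MP} for $E^2$ and in \cite{GS} for $S^2$, while the case of
$H^2$ is left open in \cite{GS}. We construct one such curve directly, and do not
revisit the study of arbitrary (almost) self-involutes made in \cite{GS}.

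The paper is organized as follows. In \S2 we recall the projective charts and
prove Cauchy's formula. Theorem \ref{first} is proved in \S3. Theorem
\ref{second} is proved in \S\S4--5, which play no part in the proof of Theorem
\ref{first}.

\section{Preliminaries}

\subsection{Convex sets and projective charts}
Realize $S^2$ and $H^2$ as the usual quadrics in $\mathbb R^3$, with a given point
$o$ placed at $(0,0,1)$. Central projection onto the plane $x_3=1$ identifies the
open hemisphere centred at $o$ with $\mathbb R^2$, and $H^2$ with the open unit
disc. We call this the \emph{chart centred at $o$}. For $E^2$ we take Cartesian
coordinates with origin $o$. The symbols $\ip{\cdot}{\cdot}$ and $|\cdot|$ refer
to the Euclidean structure of the chart, and $d$ is the distance of $\cS$.

In a chart, the lines of $\cS$ are straight lines, so convex hulls are the
Euclidean ones. Rotations about the origin are isometries, and at a point
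$x=(\rho,0)$ the Riemannian norm of a vector $v$ is given by
\begin{equation}\label{metric}
\|v\|_x^2=\frac{v_1^2}{m^4}+\frac{v_2^2}{m^2},\qquad m=\sqrt{1+K\rho^2}.
\end{equation}
Thus the metric is the Euclidean one at the origin. Moreover, a line is
perpendicular in $\cS$ to a line through the origin exactly when it is so in the
Euclidean sense.

The perimeter $\gp(Q)$ of a bounded convex set $Q$ is the length in $\cS$ of its
boundary, counted twice if $Q$ is a segment.

\subsection{Cauchy's formula}
Put $u_\theta=(\cos\theta,\sin\theta)$ and
\[
F(t)=\frac{t}{\sqrt{1+Kt^2}},\qquad\text{so that}\qquad F'(t)=(1+Kt^2)^{-3/2}.
\]
The function $F$ is odd and increasing, and $F'(0)=1$.

\begin{lem}\label{cauchy}
Let $Q$ be a compact convex set in a chart, with support function
$h_Q(\theta)=\max_{x\in Q}\ip{x}{u_\theta}$. Then
\[
\gp(Q)=\int_0^{2\pi}F(h_Q(\theta))\,d\theta .
\]
In particular, the perimeter is monotone under inclusion.
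\end{lem}

\begin{proof}
For every point $x$ and vector $v$ we have
\begin{equation}\label{norm}
\int_0^{2\pi}F'(\ip{x}{u_\theta})\,|\ip{v}{u_\theta}|\,d\theta=4\|v\|_x .
\end{equation}
Indeed, we may take $x=(\rho,0)$. The vector $(m\cos\theta,\sin\theta)$ has length
$n=\sqrt{1+K\rho^2\cos^2\theta}$, and its argument $\psi$ satisfies
$d\psi=m\,n^{-2}d\theta$. So the integral is
\[
\int_0^{2\pi}\frac{|v_1\cos\theta+v_2\sin\theta|}{n^3}\,d\theta
=\int_0^{2\pi}\Big|\frac{v_1}{m^2}\cos\psi+\frac{v_2}{m}\sin\psi\Big|\,d\psi
=4\|v\|_x .
\]
Let $c_t$ be a Lipschitz loop going once around $\partial Q$. By \eqref{norm} and
Fubini's theorem, $4\gp(Q)$ is the integral over $\theta$ of the total variation
of $t\mapsto F(\ip{c_t}{u_\theta})$. By convexity, $\ip{c_t}{u_\theta}$ rises once
from $-h_Q(\theta+\pi)$ to $h_Q(\theta)$ and falls back once. The variation is
therefore $2F(h_Q(\theta))+2F(h_Q(\theta+\pi))$, and the formula follows.
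\end{proof}

\section{$\cG$-curves}

In this section $\g:[a,b]\to\cS$ is as in Theorem \ref{first}. The hypothesis on
the diameter serves only to ensure that \emph{the chart centred at any point of
$\g$ contains all of $\g$}. By Lemma \ref{cauchy}, $\gp(s)$ is non-decreasing, and
so it is differentiable almost everywhere.

\begin{definition}[\cite{GS}]
The \emph{projecting sector} $C_s$ is the smallest closed convex cone containing
$\g|_{[a,s]}$ in the chart centred at $\g_s$.
\end{definition}

Suppose that $s>a$ and that $\dot\g_s$ exists. In the chart centred at $\g_s$ we
have $-\dot\g_s=\lim_{r\to s^-}\g_r/(s-r)$. This shows that $-\dot\g_s\in C_s$,
and it determines the half-plane in the definition of a $\cG$-curve:
\begin{equation}\label{G}
\ip{\g_r}{\dot\g_s}\le0\qquad\text{for all } r\le s .
\end{equation}

We prove Theorem \ref{first} in the more precise form of \cite[Theorem 3.2]{GS}.

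\begin{theo}\label{main}
One has $\ell(\g)\le\gp(\wh\g)$. If equality holds, then for almost every $s$ with
$\dot\g_s\ne0$ the sector $C_s$ is a right angle with one side tangent to $\g$.
Moreover, $\ell(\g)\le\gp(Q)$ for every bounded convex set $Q$ containing $\g$.
\end{theo}

The proof consists of two lemmas.

\begin{lem}\label{quadrant}
Every projecting sector has amplitude at most $\frac\pi2$.
\end{lem}

\begin{proof}
Fix $q\in[a,b]$. The function $f(t)=d(\g_q,\g_t)$ is absolutely continuous. Let
$t\in(q,b)$ be a point where $f'(t)$ and $\dot\g_t$ exist. If $f(t)=0$, then
$f'(t)=0$. Otherwise, in the chart centred at $\g_t$, the gradient of
$d(\g_q,\cdot)$ at the origin is $-\g_q/|\g_q|$, and \eqref{G} gives $f'(t)\ge0$.
Hence
\[
d(\g_q,\g_r)\le d(\g_q,\g_s)\qquad\text{for } q\le r\le s .
\]
Now use the chart centred at $\g_s$, and suppose $\g_r\neq0$. The perpendicular
bisector in $\cS$ of the segment $[0,\g_r]$ is a line $\{\ip{x}{\g_r}=c\}$ with
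$c>0$. The last inequality places $\g_q$ on this line or on the same side as
$\g_r$, so $\ip{\g_q}{\g_r}\ge c>0$. Thus no two points of $\g|_{[a,s]}$ form an
obtuse angle at the origin, and all of them lie in a quadrant.
\end{proof}

\begin{lem}\label{growth}
Let $s\in(a,b)$ be such that $\gp'(s)$ and $\dot\g_s\ne0$ exist. Then
$\gp'(s)\ge\|\dot\g_s\|$. In case of equality, $C_s$ is a right angle and
$-\dot\g_s$ lies on one of its sides.
\end{lem}

\begin{proof}
By Lemma \ref{quadrant}, we can rotate the chart centred at $\g_s$ so that
$C_s\subset\{x_1\le0,\ x_2\le0\}$. Since $-\dot\g_s\in C_s$, the components
$v_1,v_2$ of $v=\dot\g_s$ are non-negative.

Let $h_t$ be the support function, in this chart, of the convex hull of
$\g|_{[a,t]}$. For $t>s$ we have $h_t\ge h_s$ everywhere. For
$0\le\theta\le\frac\pi2$ we also have $h_s(\theta)=0$ and
$h_t(\theta)\ge\ip{\g_t}{u_\theta}$. By Lemma \ref{cauchy},
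\[
\gp(t)-\gp(s)\ \ge\ \int_0^{\pi/2}F(\ip{\g_t}{u_\theta})\,d\theta .
\]
Divide by $t-s$ and let $t\to s^+$. As $\g_t=(t-s)v+o(t-s)$, $F(0)=0$ and
$F'(0)=1$, we get
\[
\gp'(s)\ \ge\ \int_0^{\pi/2}\ip{v}{u_\theta}\,d\theta\ =\ v_1+v_2\ \ge\ |v| .
\]
Equality forces $v_1v_2=0$. If $C_s$ were narrower than a right angle, we could
have placed $C_s\setminus\{0\}$ in the open quadrant, which gives $v_1,v_2>0$. So
in case of equality $C_s$ is the whole quadrant and $-v$ lies on its boundary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{first} and \ref{main}]
By Lemma \ref{growth} and the monotonicity of $\gp(s)$,
\[
\ell(\g)=\int_a^b\|\dot\g_s\|\,ds\le\int_a^b\gp'(s)\,ds\le\gp(b)-\gp(a)=\gp(\wh\g).
\]
Equality requires $\gp'(s)=\|\dot\g_s\|$ almost everywhere, and Lemma \ref{growth}
then describes $C_s$.

Finally, $\gp(\wh\g)\le\gp(Q)$ by Lemma \ref{cauchy} if the closure of $Q$ lies in
a chart. Otherwise $\cS=S^2$ and this closure is a lune (possibly a half circle or
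a hemisphere). Then $\gp(Q)=2\pi>\gp(\wh\g)$, because $F<1$ when $K=1$.
\end{proof}

\section{Self-involutes}

\subsection{An equation for the support function}
The \emph{involute} of a curve is obtained by moving each of its points backwards
along the tangent line, through a distance equal to the arc length from the
starting point. A \emph{self-involute} is a curve that is an initial arc of its
own involute. We look for one as a spiral each of whose normals is an earlier
tangent.

Fix a chart and write $u_\theta^\perp=u_{\theta+\pi/2}$. A $C^2$ function
$h(\theta)$ with $h+h''>0$ defines the curve
\begin{equation}\label{eta}
\eta_\theta=h\,u_\theta+h'\,u_\theta^\perp,\qquad
\dot\eta_\theta=(h+h'')\,u_\theta^\perp ,
\end{equation}
whose tangent line is $T_\theta=\{\ip{x}{u_\theta}=h(\theta)\}$. Inverting the
metric \eqref{metric}, one sees that two lines through $x$ with Euclidean normals
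$\xi,\zeta$ are perpendicular in $\cS$ if and only if
$\ip\xi\zeta+K\ip x\xi\ip x\zeta=0$. Set
\[
\delta=\delta(h,h')=\arctan\frac{Khh'}{1+Kh^2},\qquad
\phi=\phi(\theta)=\theta-\frac{3\pi}2+\delta .
\]
Then $u_\phi=\cos\delta\,u_\theta^\perp-\sin\delta\,u_\theta$, and the criterion
holds with $x=\eta_\theta$, $\xi=u_\theta$, $\zeta=u_\phi$. So the normal to
$\eta$ at $\eta_\theta$ is the line
$\{\ip{x}{u_\phi}=h'\cos\delta-h\sin\delta\}$. It coincides with $T_\phi$ exactly
when
\begin{equation}\label{delay}
h'(\theta)=\frac{h(\phi)}{\cos\delta}+h(\theta)\tan\delta .
\end{equation}

\subsection{Existence of a solution}
Let $\lambda\in(0,1)$ be the root of $\lambda=e^{-3\pi\lambda/2}$ and put
$w(\theta)=e^{\lambda\theta}$, so that $w(\theta-\frac{3\pi}2)=\lambda w(\theta)$.
For $K=0$, the function $h=w$ solves \eqref{delay} and gives the logarithmic
spiral of Manselli and Pucci. The general case is a perturbation of this one.

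\begin{lem}\label{existence}
For $\theta_o$ sufficiently negative, \eqref{delay} has a $C^2$ solution on
$(-\infty,\theta_o)$ with
\[
h=w+O(w^2),\qquad h'=\lambda w+O(w^2),\qquad h''=\lambda^2w+O(w^2).
\]
\end{lem}

\begin{proof}
Let $X$ be the set of continuous functions $f$ on $(-\infty,\theta_o)$ with
$|f-\lambda w|\le w^2$. It is complete for the distance $\sup|f-\tilde f|/w^2$.
For $f\in X$ put $h(\theta)=\int_{-\infty}^\theta f$, so that
$|h-w|\le w^2/(2\lambda)$. Define $(\Phi f)(\theta)=\Psi(\theta,f(\theta))$, where
\[
\Psi(\theta,y)=\frac{h(\theta-\frac{3\pi}2+\delta)}{\cos\delta}+h(\theta)\tan\delta,
\qquad \delta=\delta(h(\theta),y).
\]
When its two arguments are $O(w)$, the function $\delta$ is $O(w^2)$ and its two
partial derivatives are $O(w)$. Here and below the constants are uniform in $f$
and in all sufficiently negative $\theta_o$. It follows that
$\Phi f=h(\theta-\frac{3\pi}2)+O(w^3)$, whence
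\[
|\Phi f-\lambda w|\le\big(\tfrac\lambda2+O(w)\big)w^2 .
\]
If $f,\tilde f\in X$ are at distance $\varepsilon$, then
$|h-\tilde h|\le\varepsilon w^2/(2\lambda)$ and
$|\delta-\tilde\delta|=\varepsilon\,O(w^3)$. Since $\tilde h'=O(w)$, this gives
\[
|\Phi f-\Phi\tilde f|\le\frac{|h(\phi)-\tilde h(\phi)|}{\cos\delta}
+\varepsilon\,O(w^4)\le\varepsilon\big(\tfrac\lambda2+O(w^2)\big)w^2 .
\]
So $\Phi$ is a contraction of $X$ for $\theta_o$ sufficiently negative. Its fixed
point $f=h'$ gives a solution of \eqref{delay}.

For this $h$ the function $\Psi$ is $C^1$, and at $y=f(\theta)$ we have
$\partial_y\Psi=O(w^2)$ and
$\partial_\theta\Psi=f(\phi)+O(w^3)=\lambda^2w+O(w^2)$. By the implicit function
theorem applied to $y=\Psi(\theta,y)$, the function $f$ is $C^1$ and
$h''=\partial_\theta\Psi/(1-\partial_y\Psi)=\lambda^2w+O(w^2)$.
\end{proof}

\section{$\cG$-curves with the maximal length property}

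Let $h$ be given by Lemma \ref{existence} and $\eta$ by \eqref{eta}. Decreasing
$\theta_o$, we may assume that $\eta$ stays in a small disc about the origin and
that $h$, $h'$, $h+h''$, $\phi'$ and $h\cos\delta+h'\sin\delta$ are positive. Add
the starting point $\eta_{-\infty}=0$. Since $\dot\eta=O(w)$, the length
$\sigma(\theta)$ of $\eta|_{[-\infty,\theta]}$ is finite and tends to $0$ as
$\theta\to-\infty$. Theorem \ref{second} follows from the next statement, applied
to the initial arc of length $L$.

\begin{theo}
Parameterized by arc length, $\eta$ is a self-involute and a $\cG$-curve with the
maximal length property.
\end{theo}

\begin{proof}
We first observe that
\begin{equation}\label{support}
\ip{\eta_t}{u_\omega}\le h(\omega)\qquad\text{for } t\le\omega .
\end{equation}
Indeed, the left side has $t$-derivative $(h+h'')(t)\sin(\omega-t)$. So its local
maxima are the values $h(\omega-2\pi k)\le h(\omega)$, $k=0,1,\dots$, and it tends
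to $0$ as $t\to-\infty$.

Fix $\theta$ and let $\phi=\phi(\theta)$, so that $\pi<\theta-\phi<2\pi$. By
\eqref{delay}, $\eta_\theta$ lies on $T_\phi$. Hence
$\eta_\phi-\eta_\theta=c\,u_\phi^\perp$, where
\[
c=\ip{\eta_\phi-\eta_\theta}{u_\phi^\perp}
=h'(\phi)+h(\theta)\cos\delta+h'(\theta)\sin\delta>0 .
\]
The arc $\eta|_{[\phi,\theta]}$, followed by the segment from $\eta_\theta$ to
$\eta_\phi$, is therefore a closed curve whose direction turns monotonically
through $2\pi$, with one corner of exterior angle $\phi+2\pi-\theta<\pi$. It
bounds the convex set
\[
Q_\theta=\{x:\ \ip{x}{u_\omega}\le h(\omega)\ \text{ for all }\
\phi\le\omega\le\theta\}.
\]
By \eqref{support}, $Q_\theta$ also contains $\eta|_{[-\infty,\phi]}$, so it is
the convex hull of $\eta|_{[-\infty,\theta]}$. The normal at $\eta_\theta$ is the
support line $T_\phi$ of $Q_\theta$. Thus $\eta$ is a $\cG$-curve.

The segment from $\eta_\theta$ to $\eta_\phi$ starts perpendicularly to $\eta$ and
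arrives in the direction of $\dot\eta_\phi$. The first variation of distance gives
$\frac{d}{d\theta}\,d(\eta_\theta,\eta_\phi)=\sigma'(\phi)\,\phi'$. Integrating
from $-\infty$, we obtain
\[
d(\eta_\theta,\eta_\phi)=\sigma(\phi).
\]
So $\eta_\theta$ is the point of the involute corresponding to $\eta_\phi$, and
$\eta$ is a self-involute. Finally,
\[
\gp(Q_\theta)=\sigma(\theta)-\sigma(\phi)+d(\eta_\theta,\eta_\phi)=\sigma(\theta).
\qedhere
\]
\end{proof}

\end{document}
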